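\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\onorm}[1]{\lVert#1\rVert_{\mathrm{op}}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
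\newcommand{\vb}{v^\beta}
\newcommand{\vbar}{\overline{v}}
\newcommand{\Vext}{V^{\mathrm{ext}}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Ut}{\widetilde{U}}

\title{A short proof of the higher order norm approximation\\ for interacting bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bo{\ss}mann, Pavlovi\'c, Pickl and Soffer proved that finite Duhamel expansions approximate the evolution of $N$ condensed bosons in $\R^d$ in norm, up to any prescribed power of $N^{-1}$. Their theorem covers the interactions $(N-1)^{-1}N^{d\beta}v(N^\beta\cdot)$ with $\beta\in[0,\frac{1}{4d})$. We give a short, self-contained proof, with the same approximating functions, parameter range, rate and form of time dependence. The number of excitations is measured in an $N$-dependent unit, chosen such that every moment obeys a closed Gr\"onwall inequality and the expansion has only one small parameter. At order $a$, the proof uses $3a+1$ moments of the initial number of excitations instead of $6a$.
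\end{abstract}

\section{Introduction}
Let $N\geq2$ bosons move in $\R^d$, $d\geq 1$, under the Hamiltonian
\begin{equation}\label{H}
H(t):=\sum_{j=1}^N\big(-\Delta_j+\Vext(t,x_j)\big)+\frac{1}{N-1}\sum_{i<j}\vb_{ij}\,,
\end{equation}
where $\vb(x):=N^{d\beta}v(N^\beta x)$ and $\vb_{ij}:=\vb(x_i-x_j)$. We write $U(t,s)$ for its propagator and $\psi(t):=U(t,0)\psi_0$ for the evolution of a state $\psi_0\in\cH:=L^2_{\mathrm{sym}}(\R^{dN})$ in which most particles occupy one orbital $\varphi_0$.

For $\beta<\frac1{4d}$, Bo{\ss}mann, Pavlovi\'c, Pickl and Soffer \cite[Theorem 1]{BPPS} constructed functions $\psi^{(a)}(t)$, $a\in\N$, with
\begin{equation}\label{aim}
\norm{\psi(t)-\psi^{(a)}(t)}^2\leq C(t)\,N^{-a\delta(\beta,\gamma)}\,.
\end{equation}
The initial state is allowed to have of the order of $N^{1-\gamma}$ particles outside the condensate, and the exponent $\delta(\beta,\gamma)>0$ is recalled in Theorem~\ref{thm} below. The construction splits $H=\Ht+\cC+\cQ$ into parts that are quadratic, cubic and quartic in the excitations, and expands around the evolution generated by $\Ht$.

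The proof in \cite{BPPS} controls the moments of the number $\cN$ of excitations by a coupled system of Gr\"onwall inequalities. Its solution bounds each moment by a sum over the lower ones, each with its own power of $N$. An $n$-fold Duhamel integral therefore produces $n$ nested sums, whose dominant term has to be found separately in two ranges of $\gamma$.

In this paper, we prove \eqref{aim} without these steps. We work with the moments of $1+\cN/M$, where
\begin{equation}\label{scales}
\rho:=N^{d\beta}\,,\qquad M:=\max\{\rho,N^{1-\gamma}\}\,,\qquad \eps:=\sqrt{\rho M^3/N}\,.
\end{equation}
These moments are of order one initially because $M\geq N^{1-\gamma}$, and each of them satisfies a closed Gr\"onwall inequality because $M\geq\rho$. In the associated norms, $\cC$ has size $\eps$ and $\cQ$ has size $\eps^2$. A one-step induction then shows that $\psi^{(a)}$ solves the Schr\"odinger equation up to three terms of size at most $\eps^a$. Since $\eps^2=N^{-\delta(\beta,\gamma)}$, this is \eqref{aim}. The only many-body estimates required are three bounds on matrix elements between eigenspaces of $\cN$. They also replace the expansion of $\norm{\cC\psi}^2$ and $\norm{\cQ\psi}^2$ into two-, three- and four-particle terms in \cite{BPPS}.

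\medskip
Let us comment on related work and on the origin of the ingredients. Expansions to all orders around a quadratic evolution go back to Ginibre and Velo \cite{GV}, and Paul and Pulvirenti \cite{PP} obtained such expansions for reduced densities. After \cite{BPPS}, Bo{\ss}mann, Petrat, Pickl and Soffer \cite{beyond} constructed $N$-independent corrections on Fock space for $\beta=0$, and Falconi, Leopold, Mitrouskas and Petrat \cite{FLMP} did so for the regularised Nelson model. These two papers concern other approximating functions and do not treat $\beta>0$. We follow them in working with the recursion satisfied by the corrections and in inserting the truncated series into the equation. We know of no proof of \eqref{aim} in its full range other than the original one.

Shifting the number operator by a large parameter is not new in itself. For instance, Chen and Hott \cite[Lemma E.1]{CH} shift it by the volume to estimate Bogoliubov transformations. The projections and weight functions belong to Pickl's counting method \cite{Pickl}. Our bound on pair creation is the symmetrisation argument of that method, used in the proof of \cite[Proposition 3.3]{BPPS} (see also \cite{PPS}), written as a commutator inequality. Bounds of the same size as ours on the cubic and quartic terms appear in \cite{NN} and \cite[Lemma 3.5]{BPPS}. What we add is the observation that the single scale $M$ reduces the whole theorem to these elementary bounds. No estimate from any of these papers is assumed.

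\bigskip
\noindent\textbf{Notation.}
We write $X\ls Y$ if $X\leq cY$ for a constant $c$ independent of $N$ and of all times. Constants may change from line to line. They may depend on $d$, on $v$, on the constants in A3 and on the orders $a,k,r$, but not on the excitation number $n$. The scalar product and norm of $L^2(\R^{dN})$ are $\lr{\cdot,\cdot}$ and $\norm{\cdot}$, and $\onorm{\cdot}$ is the operator norm. Statements in \cite{BPPS} are numbered as in its arXiv version.

\section{Known results}
\subsection{Leading order: the condensate}
The condensate wave function follows the Hartree equation
\begin{equation}\label{Hartree}
\ii\partial_t\varphi(t)=h(t)\varphi(t)\,,\qquad h(t):=-\Delta+\Vext(t)+\vbar(t)-\mu(t)\,,\qquad\varphi(0)=\varphi_0\,,
\end{equation}
where $\vbar(t):=\vb*|\varphi(t)|^2$ and $\mu(t):=\frac12\int\vbar(t)|\varphi(t)|^2$. The derivation of this equation from the $N$-body problem began with Hepp \cite{Hepp} and Spohn \cite{Spohn}; see \cite{review} for a survey. The particles outside the condensate are counted as in \cite{Pickl}.

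\begin{definition}
Let $p(t):=|\varphi(t)\rangle\langle\varphi(t)|$ and $q(t):=1-p(t)$, and let $p_j(t)$, $q_j(t)$ be these projections acting on $x_j$. The number of excitations is
$$\cN(t):=\sum_{j=1}^Nq_j(t)\,.$$
For $n\in\mathbb{Z}$, we call $\cH_n(t):=\{\psi\in\cH:\cN(t)\psi=n\psi\}$ the $n$th sector and denote the orthogonal projection onto it by $P_n(t)$.
\end{definition}
Thus $\cH=\bigoplus_{n=0}^N\cH_n(t)$, and all other sectors are trivial. We omit time arguments where no confusion can arise.

\subsection{Next order: the quadratic Hamiltonian}
An approximation in norm must also describe the excitations. This was achieved for coherent states in \cite{GMM}, and for $N$-particle states in \cite{LNS,NN}, by means of quadratic Hamiltonians on Fock space. Their counterpart on $\cH$ is due to Mitrouskas, Petrat and Pickl \cite{MPP}. To define it, let $Z_{ij}:=\vb_{ij}-\vbar(x_i)-\vbar(x_j)+2\mu$ and
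\begin{align*}
K&:=\frac1{N-1}\sum_{i\neq j}p_iq_j\,\vb_{ij}\,q_ip_j\,,&
B&:=\frac1{N-1}\sum_{i<j}q_iq_j\,\vb_{ij}\,p_ip_j\,,\\
D&:=\frac1{N-1}\sum_{i\neq j}q_iq_j\,Z_{ij}\,q_ip_j\,,&
\cQ&:=\frac1{N-1}\sum_{i<j}q_iq_j\,Z_{ij}\,q_iq_j\,.
\end{align*}
These operators commute with permutations of the particles. Counting the factors $q$ on either side shows that $K$ and $\cQ$ preserve $\cH_n$, while $D\cH_n\subseteq\cH_{n+1}$ and $B\cH_n\subseteq\cH_{n+2}$.

\begin{lem}\label{lem:split}
We have $H=\Ht+\cC+\cQ$, where
$$\Ht:=\sum_{j=1}^Nh_j+K+B+B^*\,,\qquad\cC:=D+D^*\,.$$
\end{lem}
\begin{proof}
By definition, $H=\sum_jh_j+\frac1{N-1}\sum_{i<j}Z_{ij}$. From $p_i\vb_{ij}p_i=\vbar(x_j)p_i$ and $p_i\vbar(x_i)p_i=2\mu p_i$ we get $p_iZ_{ij}p_i=0$, and likewise $p_jZ_{ij}p_j=0$. Multiplying $Z_{ij}$ on both sides by $(p_i+q_i)(p_j+q_j)$ therefore leaves only the blocks appearing in $K$, $B$, $B^*$, $D$, $D^*$ and $\cQ$. In the first three, both particles switch between $p$ and $q$, so only the part $\vb_{ij}$ of $Z_{ij}$ contributes.
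\end{proof}
These are the operators of \cite[Lemma 2.1]{BPPS}, since the constant $2\mu$ does not contribute to $D$. The propagator of $\Ht(t)$ is denoted by $\Ut(t,s)$.

\section{Main results}
\subsection{Assumptions}\label{subsec:assumptions}
Let $\kappa:=\lfloor d/2\rfloor+1$. We work under the hypotheses of \cite{BPPS}.
\begin{itemize}
\item[A1] \emph{Interaction.} The function $v:\R^d\to\R$ is spherically symmetric, with $\norm{v}_{L^\infty}\ls1$ and with support in a ball of radius $\ls1$.
\item[A2] \emph{External field.} The real function $\Vext(t,x)$ is bounded in $x$ for each $t$ and continuous in $t$ for each $x$. As in \cite{BPPS}, it is understood that $-\Delta+\Vext(t)$ generates a strongly continuous unitary propagator. No other property of $\Vext$ is used.
\item[A3] \emph{Initial state.} The functions $\psi_0\in\cH$ and $\varphi_0\in H^\kappa(\R^d)$ are normalised. For some $\gamma\in(0,1]$, some $A\in\N$ and all sufficiently large $N$,
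$$\lr{\psi_0,(\cN(0)+1)^r\psi_0}\leq\mathfrak{C}_r\,N^{(1-\gamma)r}\,,\qquad r=0,\dots,A\,.$$
\end{itemize}
In \cite{BPPS}, the last inequality is written in terms of $\widehat{m}=((\cN+1)/N)^{1/2}$. The condition $\psi_0\in H^2(\R^{dN})$ imposed there is not needed.

All times are taken from the interval $[0,T^{\mathrm{ex}})$ on which the solution of \eqref{Hartree} exists in $H^\kappa(\R^d)$. We set
$$g(t):=\norm{\varphi(t)}^2_{H^\kappa(\R^d)}\,,\qquad G(t):=\int_0^tg(s)\dd s\,.$$
Then $g\geq1$ by conservation of mass, and $\norm{\varphi}^2_{L^\infty}\ls g$ by Sobolev's inequality.

No questions of domain arise below. Indeed, for fixed $N$, the operators $\vbar-\mu$, $K$, $B$, $D$ and $\cQ$ are bounded and norm continuous in $t$. In particular, $h(t)$ has a unitary propagator $u(t,s)$, and $\varphi(t)=u(t,0)\varphi_0$. In the frame moving with $u(t,0)^{\otimes N}$, the operator $\cN(t)$ becomes the constant $\cN(0)$, and $\sum_jh_j$ disappears from $H$ and $\Ht$. The remaining generators are bounded and strongly continuous, so $U$ and $\Ut$ are given by convergent Dyson series. All time derivatives of $N$-body wave functions are to be read in this frame.

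\subsection{Moments on the scale $M$}
With $\rho$, $M$ and $\eps$ from \eqref{scales}, define for $r\in\N_0$ and $\xi\in\cH$
\begin{equation}\label{norms}
w(n):=1+\frac nM\,,\qquad
\norm{\xi}_{r,t}^2:=\lr{\xi,w(\cN(t))^r\xi}=\sum_{n=0}^Nw(n)^r\norm{P_n(t)\xi}^2\,.
\end{equation}
These norms increase with $r$, and $\norm{\xi}_{0,t}=\norm{\xi}$. Since $M\geq N^{1-\gamma}$ and $w(n)^r\leq2^r(1+(n/M)^r)$, assumption A3 gives
\begin{equation}\label{initial}
\norm{\psi_0}_{r,0}\ls1\qquad\text{for }r\leq A\,.
\end{equation}
The next proposition, proved in Section~\ref{subsec:prop}, contains all that we need to know about $\Ut$, $\cC$ and $\cQ$.

\begin{prop}\label{prop}
Assume \emph{A1} and \emph{A2}. For $r\in\N_0$, $\xi\in\cH$ and $0\leq s\leq t<T^{\mathrm{ex}}$,
\begin{itemize}
\item[\emph{(a)}] $\norm{\Ut(t,s)\xi}_{r,t}\leq\e^{c(G(t)-G(s))}\norm{\xi}_{r,s}$\,,
\item[\emph{(b)}] $\norm{\cC(t)\xi}_{r,t}\ls g(t)\,\eps\,\norm{\xi}_{r+3,t}$\quad and\quad $\norm{\cQ(t)\xi}_{r,t}\ls g(t)\,\eps^2\,\norm{\xi}_{r+4,t}$\,.
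\end{itemize}
\end{prop}
For $M=\rho$, the binomial expansion of $(1+\cN/M)^r$ turns (a) into the sum over lower moments of \cite[Proposition 3.3b]{BPPS}, up to constants. The nested sums are avoided by leaving this power unexpanded.

\subsection{Norm approximation to any order}
The terms of the Duhamel series are grouped by their order, where $\cC$ counts once and $\cQ$ twice.

\begin{definition}\label{def:psia}
Let $I_1:=\cC$ and $I_2:=\cQ$. Set $\chi_{-1}:=0$, $\chi_0(t):=\Ut(t,0)\psi_0$ and, for $k\geq1$,
\begin{multline*}
\chi_k(t):=\sum_{n=1}^k(-\ii)^n\sum_{\substack{j_1,\dots,j_n\in\{1,2\}\\j_1+\dots+j_n=k}}\;\int\limits_{0\leq s_1\leq\dots\leq s_n\leq t}\dd s_1\cdots\dd s_n\\
\times\Ut(t,s_n)I_{j_n}(s_n)\Ut(s_n,s_{n-1})\cdots I_{j_1}(s_1)\Ut(s_1,0)\psi_0\,.
\end{multline*}
The approximation of order $a\in\N$ is $\psi^{(a)}(t):=\sum_{k=0}^{a-1}\chi_k(t)$.
\end{definition}
The $n$th summand of $\chi_k$ is the term $T^{(k)}_n$ of \cite[Definition 3.1]{BPPS}. Hence $\psi^{(a)}$ is the function $\psi^{(a)}_\varphi=\sum_{n=0}^{a-1}\sum_{k=n}^{\min\{2n,a-1\}}T^{(k)}_n$ defined there.

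\begin{thm}\label{thm}
Let $\beta\in[0,\frac1{4d})$, and let \emph{A1}--\emph{A3} hold with $\gamma\in(\frac{2+d\beta}3,1]$. For every $a\in\N$ with $3a+1\leq A$ there is a constant $c(a)$ such that, for all sufficiently large $N$ and all $t\in[0,T^{\mathrm{ex}})$,
$$\norm{\psi(t)-\psi^{(a)}(t)}^2\ls\exp\Big(c(a)\int_0^t\norm{\varphi(s)}^2_{H^\kappa(\R^d)}\dd s\Big)\,N^{-a\delta(\beta,\gamma)}\,,$$
where
$$\delta(\beta,\gamma):=\begin{cases}1-4d\beta&\text{if }\gamma\geq1-d\beta\,,\\[2pt]3\gamma-2-d\beta&\text{if }\gamma\leq1-d\beta\,.\end{cases}$$
\end{thm}
Since $3a+1\leq6a$, this covers all $a\leq\lfloor A/6\rfloor$ and thus contains \cite[Theorem 1]{BPPS}. The two cases correspond to $M=N^{d\beta}$ and $M=N^{1-\gamma}$. In both of them,
\begin{equation}\label{eps}
\eps^2=N^{d\beta-1}M^3=N^{-\delta(\beta,\gamma)}\leq1\,.
\end{equation}

\section{Proofs}
\subsection{Preliminaries}
\begin{lem}\label{lem:sector}
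For $0\leq n\leq N$,
$$\onorm{\cQ P_n}\ls g\,\frac{\rho}{N}\,n^2\,,\qquad
\onorm{DP_n}\ls g\,\sqrt{\frac\rho N}\,(n+1)^{3/2}\,,\qquad
\onorm{BP_n}\ls g\,(n+\rho)\,.$$
\end{lem}
\begin{proof}
By A1, $\norm{\vb}_{L^1}\ls1$ and $\norm{\vb}_{L^2}^2+\norm{\vb}_{L^\infty}\ls\rho$. In particular, $2|\mu|\leq\norm{\vbar}_{L^\infty}\ls g$. For $f\in L^2(\R^d)$, the identity $p_2|f(x_1-x_2)|^2p_2=(|f|^2*|\varphi|^2)(x_1)\,p_2$ gives $\onorm{f(x_1-x_2)p_2}^2\ls g\norm{f}^2_{L^2}$, and the same bound holds with $p_1$. We apply this to $\vb$ and to the two factors of $\vb=|\vb|^{1/2}\cdot\operatorname{sgn}(\vb)|\vb|^{1/2}$. As $g,\rho\geq1$, we obtain
\begin{equation}\label{twobody}
\onorm{\vb_{12}p_2}+\onorm{Z_{12}p_2}\ls g\sqrt\rho\,,\qquad
\onorm{p_2\vb_{12}p_1}\ls g\,,\qquad
\onorm{Z_{12}}\ls g\rho\,.
\end{equation}
By symmetry, every unit vector $\xi\in\cH_n$ satisfies
\begin{equation}\label{count}
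\norm{q_1\xi}^2=\frac nN\,,\qquad\norm{q_1q_2\xi}^2=\frac{n(n-1)}{N(N-1)}\leq\frac{n^2}{N^2}\,.
\end{equation}
Fix such a $\xi$. It suffices to test $\cQ\xi$, $D\xi$ and $B\xi$ against a unit vector $\eta$ in $\cH_n$, $\cH_{n+1}$ and $\cH_{n+2}$, respectively. For the first two, symmetry, \eqref{twobody} and \eqref{count} yield
\begin{align*}
|\lr{\eta,\cQ\xi}|&=\tfrac N2\,|\lr{q_1q_2\eta,Z_{12}\,q_1q_2\xi}|\ls N\cdot\tfrac nN\cdot g\rho\cdot\tfrac nN\,,\\
|\lr{\eta,D\xi}|&=N\,|\lr{q_1q_2\eta,Z_{12}p_2\,q_1\xi}|\ls N\cdot\tfrac{n+1}N\cdot g\sqrt\rho\cdot\sqrt{\tfrac nN}\,.
\end{align*}
For the third, let $X_j:=q_j\vb_{1j}p_j$ and $X:=\sum_{j=2}^NX_j$. If $j\neq l$, then $X_j$ commutes with $X_l^*$, because they share only the variable $x_1$, in which both act by multiplication. Hence $X^*X\leq XX^*+\sum_jX_j^*X_j$. Since $X_j^*p_1=(p_j\vb_{1j}p_1)q_j$, it follows that
$$\norm{Xp_1\xi}^2\leq N^2\onorm{p_2\vb_{12}p_1}^2\norm{q_2\xi}^2+N\onorm{\vb_{12}p_2}^2\ls g^2N(n+\rho)\,.$$
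Therefore
\[|\lr{\eta,B\xi}|=\tfrac{N}{2(N-1)}\,|\lr{q_1\eta,Xp_1\xi}|\ls g\sqrt{(n+2)(n+\rho)}\ls g\,(n+\rho)\,.\qedhere\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}\label{subsec:prop}
(a) Let $\xi(t):=\Ut(t,s)\xi$ and $\xi_n:=P_n(t)\xi(t)$. We differentiate in the moving frame of Section~\ref{subsec:assumptions}. As $K$ commutes with $\cN$ and $B$ raises it by two,
$$\frac{\dd}{\dd t}\norm{\xi(t)}_{r,t}^2
=\ii\lr{\xi(t),[B+B^*,w(\cN)^r]\,\xi(t)}
=2\sum_{n=0}^{N-2}\big(w(n+2)^r-w(n)^r\big)\operatorname{Im}\lr{\xi_{n+2},B\xi_n}.$$
Because $n+M\geq1$,
$$0\leq w(n+2)^r-w(n)^r=w(n)^r\Big[\Big(1+\frac2{n+M}\Big)^r-1\Big]\leq\frac{3^r\,w(n)^r}{n+M}\,.$$
Since $M\geq\rho$, the denominator absorbs the factor $n+\rho$ in Lemma~\ref{lem:sector}. Thus
$$\frac{\dd}{\dd t}\norm{\xi(t)}_{r,t}^2\ls g(t)\sum_{n=0}^{N-2}w(n)^r\norm{\xi_{n+2}}\norm{\xi_n}\leq g(t)\norm{\xi(t)}_{r,t}^2$$
by Cauchy--Schwarz and the monotonicity of $w$. Gr\"onwall's lemma gives (a).

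\medskip\noindent
(b) We have $n+1\leq Mw(n)$, $\rho M^2/N\leq\eps^2$ and $D^*P_n=(DP_{n-1})^*$. Lemma~\ref{lem:sector} therefore implies
$$\onorm{DP_n}+\onorm{D^*P_n}\ls g\,\eps\,w(n)^{3/2}\,,\qquad\onorm{\cQ P_n}\ls g\,\eps^2\,w(n)^2\,.$$
Each $T\in\{D,D^*,\cQ\}$ shifts all sectors by the same amount, which is $1$, $-1$ or $0$. As $w(n+1)\leq2w(n)$,
$$\norm{T\xi}_{r,t}^2\leq2^r\sum_{n=0}^Nw(n)^r\,\onorm{TP_n}^2\,\norm{P_n\xi}^2\,,$$
and (b) follows.\qed

\subsection{Proof of Theorem~\ref{thm}}
Sorting the terms in Definition~\ref{def:psia} by the last interaction $I_{j_n}(s_n)$ gives
\begin{equation}\label{recursion}
\chi_k(t)=-\ii\int_0^t\Ut(t,s)\big(\cC(s)\chi_{k-1}(s)+\cQ(s)\chi_{k-2}(s)\big)\dd s\,,\qquad k\geq1\,.
\end{equation}
We claim that for all $k,r\in\N_0$,
\begin{equation}\label{size}
\norm{\chi_k(t)}_{r,t}\ls\e^{cG(t)}\,\eps^k\,\norm{\psi_0}_{r+3k,0}\,.
\end{equation}
For $k=0$, this is Proposition~\ref{prop}a. For $k\geq1$, we apply the proposition to \eqref{recursion} and use the induction hypothesis, recalling that $\chi_{-1}=0$:
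\begin{align*}
\norm{\chi_k(t)}_{r,t}
&\ls\e^{cG(t)}\int_0^tg(s)\Big(\eps\norm{\chi_{k-1}(s)}_{r+3,s}+\eps^2\norm{\chi_{k-2}(s)}_{r+4,s}\Big)\dd s\\
&\ls G(t)\,\e^{cG(t)}\,\eps^k\,\norm{\psi_0}_{r+3k,0}\,.
\end{align*}
Here we used that $r+4+3(k-2)\leq r+3k$. As $G\leq\e^G$, this proves \eqref{size}.

In differential form, \eqref{recursion} reads $\ii\partial_t\chi_k=\Ht\chi_k+\cC\chi_{k-1}+\cQ\chi_{k-2}$, while $\ii\partial_t\chi_0=\Ht\chi_0$. Summing over $k\leq a-1$ and using Lemma~\ref{lem:split}, we find
$$\ii\partial_t\psi^{(a)}=H\psi^{(a)}-R\,,\qquad R:=\cC\chi_{a-1}+\cQ\chi_{a-2}+\cQ\chi_{a-1}\,.$$
Since $\psi^{(a)}(0)=\psi_0$, Duhamel's formula gives $\psi(t)-\psi^{(a)}(t)=-\ii\int_0^tU(t,s)R(s)\dd s$. By Proposition~\ref{prop}b with $r=0$, by \eqref{size} and because $\eps\leq1$,
\begin{align*}
\norm{R(s)}&\ls g(s)\Big(\eps\norm{\chi_{a-1}(s)}_{3,s}+\eps^2\norm{\chi_{a-2}(s)}_{4,s}+\eps^2\norm{\chi_{a-1}(s)}_{4,s}\Big)\\
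&\ls g(s)\,\e^{cG(s)}\,\eps^a\,\norm{\psi_0}_{3a+1,0}\,.
\end{align*}
The last norm is bounded by \eqref{initial}, as $3a+1\leq A$. Since $U(t,s)$ is unitary,
$$\norm{\psi(t)-\psi^{(a)}(t)}\leq\int_0^t\norm{R(s)}\dd s\ls\e^{cG(t)}\eps^a\,.$$
Squaring and inserting \eqref{eps} completes the proof.\qed

\end{document}
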